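\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\uu}{\mathfrak u}

\begin{document}

\title[Cross Curvature Flow]{Cross Curvature Flow on Homogeneous and on Pinched Three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the description of the cross curvature flow on homogeneous $3$-manifolds by treating all non-unimodular groups, for both signs of the flow. We then drop homogeneity. On a closed $3$-manifold with positive or negative curvature, the flow continues as long as the cross curvature is bounded. A positively curved metric that is pointwise $1/2$-pinched shrinks to a round point, and the pinching inequality used in the proof is preserved with an optimal constant.
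\end{abstract}

\maketitle

\section{Introduction}

\subsection{Homogeneous and non-homogeneous solutions}

The cross curvature flow (XCF) of Chow and Hamilton \cite{CH} is a fully nonlinear counterpart of the Ricci flow in dimension $3$. They conjectured that, after normalization, it carries every negatively curved metric on a closed $3$-manifold to a hyperbolic one. On homogeneous metrics the flow is an ODE. Cao, Ni and Saloff-Coste \cite{CNS} described the negative XCF on the nine homogeneous geometries that have compact quotients, and the positive XCF on these geometries was treated by Cao and Saloff-Coste \cite{CS} and by Cao, Guckenheimer and Saloff-Coste \cite{CGS}. The corresponding solitons were studied by Glickenstein \cite{Gl} and Wears \cite{We}.

Less is known without homogeneity. Buckland \cite{Bu} proved short time existence, Kotschwar \cite{Ko} uniqueness, and Knopf and Young \cite{KY} the stability of hyperbolic metrics. For metrics induced on convex hypersurfaces of Euclidean or Minkowski space, Andrews observed that the XCF reduces to the Gauss curvature flow, and convergence results follow; see \cite{CH,ACFM,BIS}. A proof of the full conjecture is announced in \cite{Li}, but it assigns a sign to the gradient term in (\ref{evol}) below, and this term has none.

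This paper removes the restriction to compact quotients from the classification of \cite{CNS}, and removes homogeneity from its spherical case under an explicit pinching condition.

We first determine both flows, with their rates, on every non-unimodular group (Theorems \ref{thneg} and \ref{thpos}). Together with \cite{CNS,CS,CGS}, this covers all complete locally homogeneous $3$-manifolds. The new cases contain all negatively curved homogeneous metrics of nonconstant curvature. For these, the positive XCF exists forever and preserves negative curvature. Its rescaled limit is hyperbolic exactly when Milnor's invariant $\mu$ of the group is at least $1$.

Next, let $g(t)$ be any solution on a closed manifold with curvature of one sign. We show that a singularity in finite time forces the cross curvature to be unbounded (Theorem \ref{thext}). This is the analogue of \v Se\v sum's theorem \cite{Se} for the Ricci flow. It rests on estimates for all derivatives of the curvature in terms of the curvature alone; the need for higher derivative estimates is pointed out at the end of \cite{CH}.

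Finally, \cite[Theorem 3]{CNS} states that under the negative XCF a left-invariant metric on $SU(2)$ satisfies $g(t)\sim2\sqrt{T_0-t}\,g_\infty$, with $g_\infty$ round. We reach the same conclusion, in $C^\infty$, for every positively curved metric on a closed $3$-manifold whose cross curvature tensor $h$ satisfies
\begin{equation}\label{pinch}
(\tr h)^3\le 32\det h
\end{equation}
(Theorem \ref{thround}). This includes all pointwise $1/2$-pinched metrics. The flow preserves (\ref{pinch}), and this becomes false if $32$ is replaced by any larger number. We do not prove the Chow--Hamilton conjecture, nor convergence for arbitrary positively curved metrics.

The rest of this introduction fixes notation. Section 2 treats the non-unimodular groups, Section 3 the continuation of solutions, and Section 4 pinched metrics.

\subsection{The cross curvature tensor and the two flows}

Take an orthonormal frame that diagonalizes the Ricci tensor, and let $k_i$ be the sectional curvature of the plane orthogonal to the $i$-th vector. The cross curvature tensor $h$ is diagonal in this frame, with entries $k_2k_3$, $k_3k_1$, $k_1k_2$. We write $H=\tr h$ and consider
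$$\frac{\partial g}{\partial t}=-2\epsilon h,\qquad \epsilon=\pm1 .$$
As in \cite{CNS}, the choice $\epsilon=1$ is the negative flow ($-$XCF), and $\epsilon=-1$ is the positive flow (+XCF). If $g(t)$ is a solution, so is $cg(t/c^2)$ for $c>0$. The maximal interval of existence is $[0,T_0)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Locally homogeneous $3$-manifolds}

The universal cover of a complete locally homogeneous manifold is homogeneous \cite{Si}. In dimension $3$ it is either $S^2\times\R$ or a Lie group with a left-invariant metric \cite{MP}. The product and the unimodular groups are covered by \cite{CNS,CS,CGS}, so only the non-unimodular groups remain. No left-invariant metric on a unimodular group is negatively curved \cite[Theorem 1.6]{Mi}.

\section{The XCF on non-unimodular groups}

Let $G$ be a simply connected non-unimodular $3$-dimensional Lie group with a left-invariant metric $g$. By \cite[Section 6]{Mi}, $\uu=\{X:\tr\ad X=0\}$ is an abelian ideal of dimension $2$. Choose $f_3\perp\uu$ so that $L=\ad f_3|_\uu$ has trace $2$. Then $\mu=\det L$ depends only on $G$. Put $a=|f_3|^{-1}$ and $e_3=af_3$. In a suitable orthonormal basis $e_1,e_2$ of $\uu$,
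$$L=\begin{pmatrix}1+\sqrt x&-\sqrt y\\ \sqrt y&1-\sqrt x\end{pmatrix},\qquad y=x+\mu-1,\qquad x\ge x_*:=\max(0,1-\mu).$$
The manifold $(G,a^2g)$ is isometric to
$$X(\mu,x)=\big(\R\times\R^2,\ dz^2+|e^{-zL}d\xi|^2\big),$$
and these metrics converge smoothly on compact sets when $x$ converges. The space $X(\mu,x_*)$ is $\mathbb H^3$ for $\mu\ge1$ and $\mathbb H^2\times\R$ for $\mu=0$.

Let $L^*$ be the adjoint of $L$. Milnor's curvature formulas read
$$Rc(e_3,e_3)=-2a^2(1+x),\quad Rc(e_3,\uu)=0,\quad Rc|_\uu=a^2\big(\tfrac12[L,L^*]-L-L^*\big).$$
Thus $K(e_1\wedge e_2)=a^2(x-1)$, and $K(e\wedge e_3)=-a^2g(Ne,e)$ for a unit vector $e\in\uu$, where
$$N=\begin{pmatrix}1+x+2\sqrt x&-2\sqrt{xy}\\-2\sqrt{xy}&1+x-2\sqrt x\end{pmatrix}.$$
The eigenvalues of $N$ are $\nu_\pm=1+x\pm2\sqrt{x(x+\mu)}$, and its determinant is $p(x)=(1-x)^2-4xy$. Hence
$$h(e_3,e_3)=a^4p(x),\qquad h(e_3,\uu)=0,\qquad h|_\uu=a^4(1-x)N.$$
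In particular $f_3$ stays orthogonal to $\uu$, and the endomorphism $L$ does not change along the flow. Its adjoint satisfies $dL^*/dt=-2\epsilon[L^*,h]$. Since $\tr LL^*=4x+2\mu$ and $\tr(N[L,L^*])=-16xy$, the flow reduces, with $u=a^{-4}$, to
\begin{equation}\label{ode}
\frac{du}{dt}=-4\epsilon p(x),\qquad \frac{dx}{dt}=\frac{F(x)}u,\qquad F(x)=8\epsilon xy(1-x).
\end{equation}
In the time $s$ defined by $ds=dt/u$ we have $dx/ds=F(x)$ and $d\ln u/ds=-4\epsilon p(x)$. The equilibria are $x=x_*$, where $p=(1-x_*)^2$, and, when $\mu>0$, $x=1$, where $p=-4\mu$. At an equilibrium $u$ is affine in $t$, and the metric changes only by scaling and isometry. These solutions are solitons.

Every other solution has $x$ strictly monotone, and
\begin{equation}\label{dudx}
\frac{d\ln u}{dx}=-\frac{p(x)}{2xy(1-x)} .
\end{equation}
Suppose that $x$ tends to an equilibrium $x_\infty$ with $p(x_\infty)\ne0$. Then $T_0=\int_0^\infty u\,ds$ is infinite if $\epsilon p(x_\infty)<0$ and finite otherwise. Accordingly, $u\sim4|p(x_\infty)|t$ or $u\sim4|p(x_\infty)|(T_0-t)$. If $x_\infty$ is a simple zero of $F$, integrating (\ref{dudx}) gives
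\begin{equation}\label{rate}
|x-x_\infty|\sim E\,u^{-\epsilon F'(x_\infty)/(4p(x_\infty))}.
\end{equation}
In this section $E$ denotes a positive constant depending on the solution.

Consider first $\epsilon=1$ and $x(0)>x_*$. The sign of $F$ shows that $x\to1$ if $\mu\ge0$, and $x\to x_*$ if $\mu<0$. The preceding paragraph applies unless $\mu=0$. In that case $y=x-1$ and $p=-y(4+3y)$, so (\ref{dudx}) gives $u=Ey^{-2}\sqrt{1+y}$. Therefore $(y^{-3})'\to24/E$ and $T_0=\infty$. We have proved the following.

\begin{theorem}\label{thneg}
On a non-unimodular group, the solutions of {\rm($-$XCF)} behave as follows.
\begin{enumerate}
\item If $x(0)=x_*$, then $x$ is constant and $u=u(0)-4(1-x_*)^2t$.
\item If $x(0)>x_*$ and $\mu>0$, then $T_0=\infty$, $u\sim16\mu t$ and $a^2g\to X(\mu,1)$. Either $x\equiv1$ or $|x-1|\sim Et^{-1/2}$.
\item If $x(0)>x_*$ and $\mu=0$, then $T_0=\infty$, $x-1\sim Et^{-1/3}$, $u\sim24Et^{2/3}$ and $a^2g\to\mathbb H^2\times\R$.
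\item If $x(0)>x_*$ and $\mu<0$, then $T_0<\infty$, $u\sim4\mu^2(T_0-t)$, $x-x_*\sim E(T_0-t)^{2(1-\mu)/|\mu|}$ and $a^2g\to X(\mu,x_*)$.
\end{enumerate}
\end{theorem}

Now let $\epsilon=-1$. If $x_*<x(0)<1$, then $x$ decreases to $x_*$, and (\ref{rate}) applies unless $\mu=1$. For $\mu=1$ we have $dx/ds\sim-8x^2$ and $\ln t\sim4s$, so $x\sim1/(2\ln t)$. The curvature is negative exactly when $x<1$ and $p(x)>0$. Since $p$ decreases on $[x_*,1]$, this condition is preserved.

If $x(0)>\max(1,x_*)$, then $x$ increases to $\infty$. The right side of (\ref{dudx}) is $-3/(2x)+O(x^{-2})$, so $ux^{3/2}$ has a positive limit. From $x'\sim8x^3/u$ we get $T_0<\infty$ and
\begin{equation}\label{nil}
x\sim E(T_0-t)^{-2/7},\qquad u\sim28E^2(T_0-t)^{3/7}.
\end{equation}
In particular $a^4x$ is integrable on $[0,T_0)$. Fix a basis of $\uu$, and let $Q$ be the inverse of the matrix of $a^2g|_\uu$. The eigenvalues of $Q'Q^{-1}$ are $-2a^4\nu_\pm(1-x-\nu_\mp)$, that is, $O(a^4x)$ and $-8a^4x^2+O(a^4x)$. After multiplication by a factor tending to $1$, $Q$ therefore decreases to a limit $Q_\infty\ge0$. Moreover,
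$$\frac d{dt}\ln(y\det Q)=-16\mu a^4x,\qquad \big((LQ)_{21}-(LQ)_{12}\big)^2=4y\det Q,$$
where the second identity is checked in an orthonormal basis. Thus $\det Q_\infty=0$, while $LQ_\infty$ is not symmetric. This means that $Q_\infty=f\otimes f$, with $f$ and $Lf=[f_3,f]$ linearly independent. So $f,f_3$ generate the Lie algebra, and the convergence of the cometrics gives convergence of the distances, as in \cite[Section 1]{CS}. We obtain the following.

\begin{theorem}\label{thpos}
On a non-unimodular group, the solutions of {\rm(+XCF)} behave as follows.
\begin{enumerate}
\item If $x(0)=x_*$, then $x$ is constant and $u=u(0)+4(1-x_*)^2t$.
\item If $x_*<x(0)<1$, then $T_0=\infty$, $u\sim4(1-x_*)^2t$ and $a^2g\to X(\mu,x_*)$. Moreover,
$$x-x_*\sim\begin{cases}Et^{-2(\mu-1)},&\mu>1,\\ (2\ln t)^{-1},&\mu=1,\\ Et^{-2(1-\mu)/\mu},&0<\mu<1.\end{cases}$$
\item If $x(0)=1$ and $\mu>0$, then $x$ is constant and $u=u(0)-16\mu t$.
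\item If $x(0)>\max(1,x_*)$, then $T_0<\infty$ and {\rm(\ref{nil})} holds. The distance of $a^2g$ converges, uniformly on compact sets, to a left-invariant sub-Riemannian distance.
\end{enumerate}
A negatively curved solution exists for all time and stays negatively curved. Its rescaled limit is hyperbolic if and only if $\mu\ge1$.
\end{theorem}

\begin{remark}
For $0<\mu<1$ the soliton $X(\mu,x_*)$ has principal curvatures $-\mu$ and $-(1\pm\sqrt{1-\mu})^2$. So the statement of the Chow--Hamilton conjecture fails for complete noncompact manifolds, however tight the pinching.
\end{remark}

\section{The XCF on closed manifolds with curvature of one sign}

From now on $M$ is closed and connected, and the sectional curvature of $g(t)$ has the strict sign $\epsilon$. Let $P=-\epsilon(Rc-\frac12Rg)$. Its eigenvalues are $\lambda_i=\epsilon k_i>0$, and $\nabla_iP^{ij}=0$. Put
$$D=\det P,\qquad \LL=\partial_t-P^{kl}\nabla_k\nabla_l,\qquad |\nabla f|_P^2=P^{kl}\nabla_kf\nabla_lf .$$
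On functions, $\LL f=\partial_tf-\dv(P\nabla f)$. Chow and Hamilton \cite[Section 3]{CH} computed
$$\partial_tP^{ij}=\nabla_k\nabla_l(P^{kl}P^{ij}-P^{ik}P^{jl})+\epsilon(Dg^{ij}+HP^{ij}).$$
(They take $\epsilon=-1$; the computation does not use the sign.) Commuting derivatives gives $P^{jl}\nabla_k\nabla_lP^{ik}=\epsilon(HP^{ij}-3Dg^{ij})$. After lowering an index we find
\begin{equation}\label{evol}
\LL P^i_j=-\nabla_lP^{ik}\nabla_kP^l_j+2\epsilon D\delta^i_j .
\end{equation}

In an orthonormal eigenframe of $P$ at a point, set
$$S_{kij}=\sqrt{\frac{\lambda_k}{\lambda_i\lambda_j}}\,\nabla_kP^{ij},\qquad \sigma_k=\sum_iS_{kii},$$
$$A_i=\sum_{k,l}S_{kil}S_{lik},\qquad B_i=\sum_{k,l}S_{kil}^2,\qquad \Sigma=\sum_i(B_i-A_i).$$
Then $\sum_iS_{iij}=0$, $|S|^2=\sum B_i$ and $|\nabla\ln D|_P^2=|\sigma|^2$. Equation (\ref{evol}) yields
\begin{equation}\label{three}
\begin{aligned}
\LL\ln D&=\Sigma+2\epsilon H,\\
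\LL\tr P&=-\sum\lambda_iA_i+6\epsilon D,\\
\LL\tr P^{-1}&=\sum\lambda_i^{-1}(A_i-2B_i)-2\epsilon D\sum\lambda_i^{-2}.
\end{aligned}
\end{equation}
The first of these identities is in \cite{CH}.

The components of $S$ fall into four groups, and none of the quadratic forms below couples two groups. Group $0$ consists of $z_1=S_{123}$, $z_2=S_{231}$, $z_3=S_{312}$. It contributes
$$A_1=2z_2z_3,\qquad B_1=z_2^2+z_3^2\qquad\mbox{(and circularly)}.$$
Group $1$ consists of $x_i=S_{1ii}$ for $i=1,2,3$ and $m_j=S_{jj1}$ for $j=2,3$, subject to $x_1=-m_2-m_3$. It contributes
$$A_1=B_1=x_1^2+m_2^2+m_3^2,\qquad A_j=2x_jm_j,\qquad B_j=x_j^2+m_j^2 .$$
Groups $2$ and $3$ are obtained by permuting the indices. With $\alpha_j=x_j-m_j$ we have $\sigma_1=\alpha_2+\alpha_3$, and group $1$ contributes $\alpha_2^2+\alpha_3^2$ to $\Sigma$. Group $0$ contributes $\sum_{i<j}(z_i-z_j)^2$. Hence $\Sigma\ge|\sigma|^2/2$, and
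\begin{equation}\label{super}
\LL\sqrt D\ge\epsilon H\sqrt D .
\end{equation}

\begin{lemma}\label{lemw}
The function $w=\tr h^{-1}=\tr P/D$ satisfies
$$\LL w\le-c_0\frac{\min\lambda_i}D|S|^2+2\epsilon(3-Hw),$$
where $c_0>0$ is universal.
\end{lemma}

\begin{proof}
By (\ref{three}), $\LL w=-D^{-1}\sum\lambda_iq_i+2\epsilon(3-Hw)$, where
$$q_i=A_i+\Sigma+|\sigma|^2-2\sum_kS_{kii}\sigma_k .$$
Group $0$ contributes $z_2^2+z_3^2+(z_1-z_2)^2+(z_1-z_3)^2$ to $q_1$. Group $1$ contributes
$$(x_1-\sigma_1)^2+m_2^2+m_3^2+\alpha_2^2+\alpha_3^2\ \mbox{ to }q_1,\qquad (x_2-\sigma_1)^2+m_2^2+\alpha_3^2\ \mbox{ to }q_2 .$$
The other contributions follow by symmetry. So each $q_i$ is nonnegative, and their sum is positive definite.
\end{proof}

At small scales (\ref{evol}) becomes a system on $\R^3$, for which we prove a Liouville theorem. Combining convex subsolutions with the weak Harnack inequality is an idea of Caffarelli \cite{Ca}, and the decay argument is that of partial regularity theory \cite{GG}.

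\begin{lemma}\label{liou}
Let $P$ be a smooth symmetric matrix function on $\R^3\times(-\infty,0]$ with $\Lambda^{-1}\le P\le\Lambda$ and
\begin{equation}\label{flat}
\partial_iP^{ij}=0,\qquad \partial_tP^{ij}=\partial_k\big(P^{kl}\partial_lP^{ij}-P^{jl}\partial_lP^{ik}\big).
\end{equation}
Then $P$ is constant.
\end{lemma}

\begin{proof}
Write $\langle\cdot\rangle_r$ for the average over $Q_r=B_r\times(-r^2,0]$, and put $\mathcal E(r)=\langle|P-\langle P\rangle_r|^2\rangle_r$. The system is (\ref{evol}) without its last term, so the proof of Lemma \ref{lemw} gives $\LL w\le-c|\partial P|^2$.

We first show that $\mathcal E(r)\to0$ as $r\to\infty$. The system is invariant under linear changes of coordinates. Hence $f=\tr(ZP)/\det P$ is a bounded subsolution of $\LL$ for every constant positive definite matrix $Z$. For $0<\theta<1$, the weak Harnack inequality \cite{Tr} bounds the average of $\sup f-f$ over $B_r\times(-r^2,-\theta r^2)$ by $C(\theta,\Lambda)$ times its infimum over $B_r\times(-\theta r^2/2,0]$. This infimum tends to $0$. As $\theta$ is arbitrary, $\langle\sup f-f\rangle_r\to0$. Six choices of $Z$ determine $P/\det P$, and therefore $P$. This proves the assertion.

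Next we prove a Caccioppoli inequality. At a diagonal $P$, the second derivative of $w$ in the direction $P^{1/2}YP^{1/2}$ is
$$D^{-1}\sum\lambda_i\big[(\tr Y-Y_{ii})^2+|Y|^2-Y_{ii}^2\big]\ge c|Y|^2.$$
So, for a constant matrix $A$ with $\Lambda^{-1}\le A\le\Lambda$, the function
$$\Gamma=w(P)-w(A)-dw_A(P-A)$$
is comparable to $|P-A|^2$. Since $\partial_kP^{ik}=0$, we have $\LL P^{ij}=-\partial_k((P-A)^{jl}\partial_lP^{ik})$. It follows that $\partial_t\Gamma\le\dv J-c|\partial P|^2$, where $|J|\le C|P-A||\partial P|$. Integrating against the square of a cutoff function gives
\begin{equation}\label{cacc}
\int_{Q_{1/2}}|\partial P|^2\le C\int_{Q_1}|P-A|^2 .
\end{equation}

We claim that there are $\theta\in(0,1/4)$ and $\eta>0$, depending on $\Lambda$, such that $\mathcal E(r)\le\eta$ implies $\mathcal E(\theta r)\le\mathcal E(r)/2$. By scaling, take $r=1$. If the claim fails for a given $\theta$, there are counterexamples $P_n$ with $\mathcal E_n(1)\to0$. Put $U_n=(P_n-\langle P_n\rangle_1)/\mathcal E_n(1)^{1/2}$. By (\ref{cacc}) and (\ref{flat}), on $Q_{1/2}$ the sequence $U_n$ is bounded in $L^2_tH^1$, and $\partial_tU_n$ is bounded in $L^2_tH^{-1}$. By the Aubin--Lions lemma, a subsequence converges strongly in $L^2(Q_{1/2})$ to some $U$, while $P_n$ converges in $L^2$ to a constant $A$. The limit is divergence free, so it solves $\partial_tU=A^{kl}\partial_k\partial_lU$. Interior estimates give $\langle|U-\langle U\rangle_\theta|^2\rangle_\theta\le C(\Lambda)\theta^2$. This is a contradiction if $C(\Lambda)\theta^2<1/2$.

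Iterating the claim, $\mathcal E(r)\le2^{-n}\mathcal E(\theta^{-n}r)$ for every $r$ and all large $n$. Hence $\mathcal E(r)=0$.
\end{proof}

\begin{lemma}\label{deriv}
If $\Lambda^{-1}\le\lambda_i\le\Lambda$ on $M\times[0,\tau]$, then $|\nabla^jP|\le C(j,\Lambda,\tau)$ at time $\tau$, for every $j$.
\end{lemma}

\begin{proof}
For $0<\delta\le1$, replace $g$ by $g/\delta$ and $t$ by $t/\delta$, keeping the endomorphism $P$. This multiplies the curvature, the speed of the metric and the last term of (\ref{evol}) by $\delta$. Differentiating (\ref{evol}), we get for $j\ge1$
$$\LL\nabla^jP=\sum_{i=1}^{j+1}\nabla^iP*\nabla^{j+2-i}P+\delta\sum_{i+l+n=j}\nabla^iP*\nabla^lP*\nabla^nP .$$
Put $u_j=|\nabla^jP|^2$, and suppose that $u_1,\dots,u_{j-1}$ are bounded for some $j\ge2$. Then
$$\LL u_{j-1}\le-cu_j+C,\qquad \LL u_j\le-cu_{j+1}+C(1+u_j^{3/2}).$$
We also have $|\nabla u_{j-1}||\nabla u_j|\le Cu_ju_{j+1}^{1/2}$. For large $B$, the function $\Psi=(B+u_{j-1})u_j$ therefore satisfies $\LL\Psi\le-c\Psi^2+C$. By the maximum principle and induction, a bound on $|\nabla P|$ gives bounds on all $|\nabla^jP|$ after any fixed delay, uniformly in $\delta$.

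It remains to bound $t|\nabla P|^2$ in terms of $\Lambda$ and $\tau$. Suppose that its maximum tends to infinity along a sequence of solutions, and is attained at $(o_n,t_n)$. Rescale with $\delta_n=|\nabla P|^{-2}(o_n,t_n)\to0$, and move $t_n$ to time $0$. Then $|\nabla P|(o_n,0)=1$, and $|\nabla P|^2\le2$ on time intervals $[-t_n/(2\delta_n),0]$ that exhaust $(-\infty,0]$. All higher derivatives are bounded by the first part. The curvature and the speed of the metric, with all their derivatives, are $O(\delta_n)$. Pull back by the exponential map at $(o_n,0)$, which is an immersion on balls of radius tending to infinity. The metrics converge to the Euclidean metric, and a subsequence of the tensors $P$ converges smoothly to a solution of (\ref{flat}) with $|\partial P|(0,0)=1$. This contradicts Lemma \ref{liou}.
\end{proof}

Suppose now that $T_0<\infty$ and that $H$ is bounded. Lemma \ref{lemw} and the maximum principle bound $w$. Since $D\le(H/3)^{3/2}$, the trace $\tr P=wD$ is bounded too. Since $\lambda_i\lambda_j\ge1/w$ for $i\ne j$, the $\lambda_i$ also have a positive lower bound. By Lemma \ref{deriv}, $g(t)$ converges smoothly as $t\to T_0$ to a metric whose curvature has the same strict sign. Short time existence \cite{Bu} then extends the flow, a contradiction. This proves the following.

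\begin{theorem}\label{thext}
Let $g(t)$, $0\le t<T_0$, be a maximal solution of the cross curvature flow on a closed $3$-manifold with strictly positive or strictly negative sectional curvature. If $T_0<\infty$, then
$$\limsup_{t\to T_0}\ \max_M\,\tr h=\infty .$$
In particular, the curvature cannot lose its sign in finite time while it stays bounded.
\end{theorem}

\section{The negative XCF on pinched manifolds}

In this section $\epsilon=1$. Write the eigenvalues of $h$ as $(1+v_i)H/3$, so that $\sum v_i=0$, and put
$$\phi=\frac13\ln\frac{H^3}{27\det h}=-\frac13\ln\prod(1+v_i)=\ln\frac{\tr P^{-1}}3+\frac13\ln D\ge0 .$$
For convex hypersurfaces, this is the pinching quantity used by Chow \cite{Ch}. Condition (\ref{pinch}) says that $\phi\le\phi_*:=\frac13\ln\frac{32}{27}$.

The function $\phi$ is convex in the variables $\ln\lambda_i$. On the set $\max\lambda_i\le2\min\lambda_i$ it is therefore largest at $(1,2,2)$ or $(1,1,2)$, up to order and scale. There $H^3/\det h$ equals $32$ and $125/4$ respectively. So pointwise $1/2$-pinching implies (\ref{pinch}).

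From (\ref{three}) we obtain
\begin{equation}\label{phi}
\LL\phi=-\QQ-\frac29H|v|^2,\qquad \sqrt{\lambda_k}\,\nabla_k\phi=-\frac13\sum_iv_iS_{kii},
\end{equation}
where
$$3\QQ=|S|^2+\sum_iv_i(2B_i-A_i)-\frac13\sum_k\Big(\sigma_k+\sum_iv_iS_{kii}\Big)^2 .$$

\begin{lemma}\label{alg}
If $\phi<\phi_*$, then $\QQ$ is positive definite on the subspace where $\nabla\phi=0$. If $\phi=\phi_*$, it is nonnegative there.
\end{lemma}

\begin{proof}
The second assertion follows from the first on replacing $v$ by $\theta v$ and letting $\theta$ increase to $1$. So assume that $\prod(1+v_i)>27/32$. Put $p=v_2v_3$ and $e=v_2-v_3$. Since $4p=v_1^2-e^2$, the assumption is equivalent to
\begin{equation}\label{er}
e^2<(1-2v_1)\,r,\qquad r=\frac{5+10v_1-4v_1^2}{8(1+v_1)} .
\end{equation}
As $-1<v_1<2$, this forces $|v_1|<1/2$. Likewise $|v_2|,|v_3|<1/2$. We also note that $r\le\frac34$ and $r\le\frac58(1+v_1)$.

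Group $0$ contributes to $\frac32\QQ$ the circular sum
$$\sum\big[(1-v_1)z_1^2-v_1z_2z_3\big]\ge\sum\Big(1-v_1-\frac{|v_2|+|v_3|}2\Big)z_1^2,$$
which is positive definite.

By symmetry it remains to treat group $1$. Write $x_i=\sigma_1/3+y_i$, so that $\sum y_i=\sum v_iy_i=0$. The contribution to $3\QQ$ is
$$\sum_i(1+2v_i)y_i^2-v_1x_1^2+\sum_{j=2,3}\big[(2+v_1+2v_j)m_j^2-2v_jx_jm_j\big].$$
This is positive definite if $v=0$. If $v\ne0$, then $y=\eta(v_2-v_3,v_3-v_1,v_1-v_2)$ for some $\eta$. With $m_2=m+n$ and $m_3=m-n$, we have
$$x_1=-2m,\qquad x_2=-2m+3\eta v_3,\qquad x_3=-2m-3\eta v_2 .$$
Using $\sum y_i^2=3\eta^2|v|^2$ and $\sum v_iy_i^2=-9\eta^2v_1p$, the contribution becomes
\begin{equation}\label{form}
3N\eta^2-12p\eta n+4n^2+8emn+4(1-2v_1)m^2,
\end{equation}
where $N=2v_1^2-2p-6v_1p$. By (\ref{er}), this form is positive definite provided that $N>0$ and $3p^2/N+r\le1$.

If $p\ge0$, then $p\le v_1^2/4\le1/16$. So $N>0$ and $N\ge3p$, whence $3p^2/N\le1/16$. This suffices.

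If $p<0$, the inequality $(1+v_1)(1-v_1+p)>27/32$ gives
$$|p|<2-(1+v_1)-\frac{27}{32(1+v_1)}\le2-\sqrt{27/8}<\frac16 .$$
Hence $N\ge2|p|(1+3v_1+6v_1^2)>0$, and
$$\frac{3p^2}N\le\frac1{4(1+3v_1+6v_1^2)} .$$
The pair $(3p^2/N,r)$ is therefore bounded by $(\frac14,\frac34)$ if $v_1\ge0$, by $(\frac38,\frac58)$ if $-\frac19\le v_1<0$, and by $(\frac25,\frac59)$ if $v_1<-\frac19$. In each case the sum is at most $1$.
\end{proof}

By (\ref{phi}) and Lemma \ref{alg}, $\max\phi$ has negative right derivative whenever it lies in $(0,\phi_*]$. So $H^3\le c\det h$ is preserved for every $c\in[27,32]$. Assume from now on that $g(0)$ satisfies (\ref{pinch}). Restarting at a positive time, we may suppose that $\phi\le\phi_1<\phi_*$. The $\lambda_i$ are then comparable to each other and to $k=\frac13\tr P$. By (\ref{three}), $\LL\ln D\ge6D^{2/3}$. Hence $\min D$ increases and $T_0<\infty$. By Theorem \ref{thext}, $k$ is unbounded.

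The pinching improves where $k$ is large, as it does for the Ricci flow \cite{Ha}.

\begin{lemma}\label{impr}
There are $\beta\in(0,1)$ and a smooth function $W$ such that
$$|\lambda_i-k|\le Ck^{1-\beta},\qquad D\le W\le D(1+Ck^{-\beta}),\qquad \LL W\le2HW .$$
\end{lemma}

\begin{proof}
The set of $v$ with $\phi\le\phi_1$ is compact, so Lemma \ref{alg} gives $\QQ\ge c|S|^2-C_1|\nabla\phi|_P^2$ for some $C_1>0$. The function $\psi=e^{C_1\phi}-1$ is comparable to $|v|^2$ and satisfies
$$\LL\psi\le-c|S|^2-cH\psi,\qquad |\nabla\psi|_P\le C|S| .$$
For small $\alpha>0$, (\ref{three}) gives
$$\LL(\psi D^\alpha)\le D^\alpha\big[(C\alpha-c)|S|^2+(2\alpha-c)H\psi\big]\le0 .$$
Thus $|v|^2\le CD^{-\alpha}$, which is the first estimate with $\beta=3\alpha/2$. Now take $W=De^{B\psi}$ with $B$ large. Then $\LL\ln W\le2H$, and the other two estimates follow.
\end{proof}

Hamilton's next step is a gradient estimate. Here the ellipticity of $\LL$ depends on the curvature, so we compare the curvature at different points by integral methods instead. Let $\langle\cdot\rangle$ denote the average over $M$, and put $\bar k=\langle k\rangle$. We use three known facts about closed $3$-manifolds with $Rc\ge0$.
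\begin{itemize}
\item[(a)] $\langle(R-\langle R\rangle)^2\rangle\le24\langle|Rc-\frac13Rg|^2\rangle$ \cite{DT}.
\item[(b)] If $\langle|Rc-2g|^2\rangle$ is less than a universal constant, then $\diam M\le4$ \cite{Sp,Au}.
\item[(c)] $\langle f^6\rangle^{1/3}\le C\big((\diam M)^2\langle|\nabla f|^2\rangle+\langle f^2\rangle\big)$, with $C$ universal \cite{SC}.
\end{itemize}
By (a) and Lemma \ref{impr}, $\langle(k-\bar k)^2\rangle\le C\langle k^2\rangle^{1-\beta}$. Since $\bar k\ge c$, it follows that
\begin{equation}\label{avg}
\langle k^2\rangle\le C\bar k^2,\qquad \langle|P-\bar kg|^2\rangle\le C\bar k^{2-2\beta},\qquad (\diam M)^2\le C/\bar k .
\end{equation}
The last bound comes from (b) when $\bar k$ is large, and from Myers' theorem otherwise. The variation formulas for the volume and the total scalar curvature give
\begin{equation}\label{kbar}
\frac{d\bar k}{dt}=\langle H\rangle\bar k-\langle D\rangle .
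\end{equation}

The next lemma is De Giorgi's iteration. It needs ellipticity only between two levels.

\begin{lemma}\label{dg}
Consider a solution on $M\times[-1,0]$ with $0<P\le\Lambda g$, and let $d\ge\max(1,\diam(M,g(0)))$. Let $f$ be smooth with $|f|\le\Lambda$ and $\LL f\le\Lambda$, and suppose that $P\ge g/\Lambda$ wherever $a\le f\le b$, where $a<b$. For $0<\theta\le1$ there is $\eta=\eta(\Lambda,a,b,\theta)>0$ such that
$$\int_{-\theta}^0\langle1_{\{f>a\}}\rangle\,dt\le\eta d^{-3}\quad\mbox{implies}\quad f(\cdot,0)\le b .$$
\end{lemma}

\begin{proof}
The metrics $g(t)$ are uniformly equivalent, so (c) holds for all of them with $Cd$ in place of the diameter. Put
$$a_n=b-2^{-n}(b-a),\qquad t_n=-\tfrac\theta2(1+2^{-n}),\qquad Y_n=\int_{t_n}^0\langle1_{\{f>a_n\}}\rangle\,dt .$$
Multiply $\LL f\le\Lambda$ by $(f-a_n)_+$ and by a cutoff in time, and integrate. For $\zeta=(\min(f,b)-a_n)_+$ this gives
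$$\sup_{t\ge t_{n+1}}\langle\zeta^2\rangle+\int_{t_{n+1}}^0\langle|\nabla\zeta|^2\rangle\,dt\le C2^nY_n .$$
By H\"older's inequality and (c), $\int_{t_{n+1}}^0\langle\zeta^{10/3}\rangle\,dt\le Cd^2(2^nY_n)^{5/3}$. Since $\zeta\ge2^{-n-1}(b-a)$ where $f>a_{n+1}$, we get $Y_{n+1}\le Cd^2\,32^nY_n^{5/3}$. Thus $Y_n\to0$ if $d^3Y_0$ is small enough.
\end{proof}

\begin{lemma}\label{ratio}
As $t\to T_0$, $\min k\to\infty$ and $\max k/\min k\to1$.
\end{lemma}

\begin{proof}
Call $t$ a record time if the maximum of $k$ on $M\times[0,t]$ is attained at time $t$. Since $\min D$ increases, Lemma \ref{impr} shows that it is enough to consider record times $t_n\to T_0$. Let $K_n=\max k(t_n)\to\infty$. Pass to the solutions $K_ng(t_n+t/K_n^2)$ on $[-1,0]$, dividing $W$ by $K_n^3$. For these solutions $k\le1$, and $\max k=1$ at time $0$. By Lemma \ref{impr}, $D-k^3$ and $W-k^3$ tend to $0$ uniformly. By (\ref{kbar}), $|(\ln\bar k)'|\le3$. Let $\kappa_n=\bar k(0)$, and pass to a subsequence with $\kappa_n\to\kappa$. By (\ref{avg}) we may take $d_n=C\kappa_n^{-1/2}$.

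Suppose that $\kappa<1$. Choose $a$, $b$ and $\theta$ with $(e^{3\theta}\kappa)^3<a<b<1$. If $\kappa=0$, then by (\ref{avg})
$$\langle1_{\{W>a\}}\rangle\le C\langle k^2\rangle\le C\kappa_n^2=o(d_n^{-3}).$$
If $\kappa>0$, then $d_n$ is bounded and $\langle(k-\bar k)^2\rangle\to0$ uniformly in $t$, so again $\langle1_{\{W>a\}}\rangle=o(d_n^{-3})$ on $[-\theta,0]$. Lemma \ref{dg} gives $W\le b$ at time $0$ for large $n$. This contradicts $\max k=1$.

Hence $\kappa=1$. By (\ref{super}), Lemma \ref{dg} also applies to $f=-\sqrt D$, with any $-1<a<b<0$. For small $\theta$, (\ref{avg}) gives $\langle1_{\{f>a\}}\rangle\to0$ uniformly on $[-\theta,0]$. So $\sqrt D\ge|b|$ at time $0$ for large $n$. Letting $b\to-1$ completes the proof.
\end{proof}

Now (\ref{kbar}) reads $\bar k'=(2+o(1))\bar k^3$, so $\bar k^{-2}\sim4(T_0-t)$. The principal curvatures of $\tilde g=g/(2\sqrt{T_0-t})$ thus tend to $1$ uniformly. By scaling and Lemma \ref{deriv}, all derivatives of its tensor $\tilde P$ are bounded.

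Call a quantity \emph{small} if it is $O((T_0-t)^\gamma)$ for some $\gamma>0$. The trace-free part of $\tilde P$ is small by Lemma \ref{impr}, and its derivatives are small by interpolation. Since $\dv\tilde P=0$, all derivatives of $\tilde P$ are small. The diameter of $\tilde g$ is bounded, so $\lambda_i/\bar k-1$ is small. Returning to (\ref{kbar}), we see that $2\sqrt{T_0-t}\,\bar k-1$ is small. Therefore $\tilde g-\tilde h$ and each of its derivatives are small, where $\tilde h$ is the cross curvature of $\tilde g$. Since
$$\frac{\partial\tilde g}{\partial t}=\frac{\tilde g-\tilde h}{2(T_0-t)},$$
the speed of $\tilde g$ and its derivatives are integrable in time. So $\tilde g$ converges smoothly to a metric of curvature $1$.

Finally we show that the constant $32$ cannot be increased. Fix $\Lambda>2$ and a small $r_0>0$. Choose a smooth positive function $\Phi$ on $(0,1]$ that is a multiple of $r^2$ near $0$, equals $r^{2\Lambda}$ for $r\ge r_0$, and has $\rho:=r\Phi'/(2\Phi)\in[1,\Lambda]$. Solve $(f')^2=1-\Phi(f)$ with $f$ increasing from $0$ to $1$. The metric $ds^2+f(s)^2g_{S^2}$, doubled across $f=1$, is a smooth metric on $S^3$ with
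$$\lambda_1=\Phi(f)/f^2,\qquad \lambda_2=\lambda_3=\rho\lambda_1,\qquad H^3/\det h=(\rho+2)^3/\rho .$$
On $\{f>r_0\}$ the function $\phi$ is constant and equal to its maximum, and $v_1=2(\Lambda-1)/(\Lambda+2)>1/2$. Only group $1$ is present there, with $\eta=n=0$ and $m^2=(\Lambda-1)^2\lambda_1^2(f^{-2\Lambda}-1)$. By (\ref{phi}) and (\ref{form}),
$$\partial_t\phi=\tfrac43(2v_1-1)m^2-\tfrac29H|v|^2 ,$$
and this is positive at $f=2r_0$ when $r_0$ is small. As $\Lambda$ varies, $(\Lambda+2)^3/\Lambda$ takes every value greater than $32$. We have established the following.

\begin{theorem}\label{thround}
Let $g_0$ be a metric of positive sectional curvature on a closed connected $3$-manifold, satisfying $(\tr h)^3\le32\det h$. This holds, in particular, if at each point the largest sectional curvature is at most twice the smallest. Then the solution of {\rm($-$XCF)} exists up to a finite time $T_0$, and as $t\to T_0$,
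$$\frac{g(t)}{2\sqrt{T_0-t}}\longrightarrow g_\infty\quad\mbox{in }C^\infty,$$
where $g_\infty$ has constant sectional curvature $1$. For $c\ge27$, the inequality $(\tr h)^3\le c\det h$ is preserved by all positively curved solutions on closed $3$-manifolds if and only if $c\le32$.
\end{theorem}

\begin{remark}
It follows that the volume-normalized flow exists for all time and converges to a metric of constant curvature. The Ricci flow does so whenever $Rc>0$ \cite{Ha}. The example above shows that the pinching argument stops at $32$; it does not show that convergence fails beyond it. In negative curvature the last term of $\LL\phi$ in (\ref{phi}) changes sign, and the argument does not apply. There, Theorem \ref{thext} reduces the long time existence conjectured in \cite{CH} to an upper bound on $\tr h$ over finite time intervals. We have not been able to prove this bound.
\end{remark}

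\end{document}
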